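\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{dfn}{Definition}[section]
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{theo}[dfn]{Theorem}
\newtheorem{ex}[dfn]{Example}
\newtheorem{exs}[dfn]{Examples}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{lem}[dfn]{Lemma}

\newcommand{\Rem}{\noindent{\sc Remark. }}
\newcommand{\Proof}{\noindent{\sc Proof. }}
\newcommand{\eop}{\hfill$\square$\medskip}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Mon}{\mathrm{Mon}}

\title{\bf A short proof of the integrability of\\ semi-direct products of Lie algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Moerdijk and Mr\v{c}un proved, by three separate constructions, that a
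semi-direct product of integrable Lie algebroids is integrable under each of
three hypotheses. We obtain the three results from one elementary argument
with flows, which also weakens the last hypothesis. An example shows that some
hypothesis is needed.
\end{abstract}

\section*{Introduction}

A Lie algebroid need not come from a Lie groupoid, as Almeida and Molino
discovered \cite{AM}, so one would like to know which constructions preserve
integrability. Extending theorems of Dazord \cite{D} and Nistor \cite{N},
Moerdijk and Mr\v{c}un \cite{MM} showed that a semi-direct product
$\fg\ltimes\fh$ of integrable Lie algebroids is integrable in three cases:
when $\fh$ is a foliation, when $\fg$ acts along a proper map, and when $\fh$
has a source-compact source-simply connected integral. In the first case they
take a quotient of a monodromy groupoid. In the second they integrate the
action successively on the base of $\fh$, on $\fh$, and on its groupoid. In the
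third they lift paths through several auxiliary foliations, and then form a
double quotient. Crainic and Fernandes later recovered the first case from
their general obstruction theory \cite{CF}, and Brahic studied extensions with
a complete connection \cite{B}. Both works rest on infinite-dimensional spaces
of algebroid paths.

Here we give one short proof for all three cases (Theorem \ref{main}). Suppose
that a Lie algebroid acts on a manifold, and that it is spanned by sections
which act by complete vector fields. The flows of these generate a group. If
the action is free, the multiplication of this group descends to the universal
covers of the leaves, and this already defines an integrating groupoid. To find
enough flows for $\fg\ltimes\fh$, we multiply the derivations by which $\fg$
acts by cut-off functions which are constant on the orbits of $\fh$. The
products are again derivations, and they are complete. Properness and
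source-compactness serve only to provide such functions. In particular, the
source-compact integral need not be source-simply connected.

Beyond ordinary differential equations, covering spaces and the Frobenius
theorem, the proof quotes only the smooth structure on the monodromy groupoid
of a foliation. It needs no connections on groupoid bundles, no quotient
manifolds, no tangent or double groupoids, and no obstruction theory.

Several ingredients have been used before. The two foliations to which we
apply our argument are those of \cite{MM}. That a complete free action implies
integrability is due to Crainic and Fernandes \cite{CF2}, in the Poisson
setting, and \'Alvarez \cite{A} gave a finite-dimensional proof through double
groupoids. We prove the variant we need directly. The covering argument in
Lemma \ref{fix} goes back to Palais \cite{P} and occurs in \cite{A,MM}.
Products of flows serve as charts in \cite{N}, and Schmeding and Wockel
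\cite{SW} recover a groupoid from the action of its group of bisections. Our
contribution is the reduction of the three cases to a single one by invariant
cut-off functions, and the short construction of the groupoid by formula
(\ref{prod}) below.

Section 1 contains the definitions. In Section 2 we construct the groupoid of
a complete free action, and read off the Lie theory needed later. Section 3
lifts derivations to groupoids. The main results are proved in Section 4. We
end by answering, in the negative, the question in \cite{MM} whether
$\fg\ltimes\fh$ is integrable whenever $\fg$ and $\fh$ are.

\section{Lie algebroids and their actions}

\subsection{Semi-direct products}

Bases of algebroids and groupoids are Hausdorff and second countable, and
source fibers are Hausdorff. Other manifolds may be non-Hausdorff. We call a
vector field {\em complete} if it generates a smooth action of $\RR$.
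Equivalently, its integral curves exist for all time and are determined by
their initial points. A map which relates two complete vector fields therefore
commutes with their flows.

A Lie groupoid $G$ has arrows $G_1$, source $\alpha$, target $\beta$ and units
$1_x$. It is {\em source-simply connected} if the fibers of $\alpha$ are
connected and simply connected, and {\em source-compact} if $G_1$ is Hausdorff
and $\alpha$ is proper. A section $X$ of its Lie algebroid $\fg$ determines the
right-invariant vector field $X^r_g=X_{\beta(g)}g$. All anchors are written
$\rho$, and $\Gamma_c$ stands for compactly supported sections.

A {\em derivation} of a Lie algebroid $\fh$ over $N$ is a derivation $D$ of the
Lie algebra $\Gamma\fh$, together with a vector field $V$ on $N$, such that
$$ D(fY)=fDY+V(f)Y,\qquad \rho(DY)=[V,\rho(Y)]. $$
Let $\fg$ be a Lie algebroid over $M$, and $q:N\to M$ a surjective submersion
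with $dq\circ\rho=0$ on $\fh$. An {\em action} of $\fg$ on $\fh$ along $q$ is a
$C^\infty(M)$-linear, bracket-preserving assignment of a derivation
$(\nabla_X,R(X))$ of $\fh$ to each $X\in\Gamma\fg$, with $R(X)$ $q$-related to
$\rho(X)$. The {\em semi-direct product} $\fg\ltimes\fh$ \cite{HM} is the Lie
algebroid $q^*\fg\oplus\fh$ over $N$ determined by
$\rho(q^*X+Y)=R(X)+\rho(Y)$ and
\begin{equation}\label{br}
[q^*X+Y,\,q^*X'+Y']=q^*[X,X']+[Y,Y']+\nabla_XY'-\nabla_{X'}Y .
\end{equation}
The projection $\pi:\fg\ltimes\fh\to\fg$ is a morphism over $q$ with kernel $\fh$.

Similarly, let $G$ and $H$ be Lie groupoids over $M$ and $N$, with
$q\alpha=q\beta$ on $H_1$. An action of $G$ on $H$ consists of actions on $N$
and $H_1$, along $q$ and $q\beta$, in which each arrow $x\to x'$ acts as an
isomorphism $H|_{q^{-1}(x)}\to H|_{q^{-1}(x')}$. The Lie groupoid $G\ltimes H$
then has the arrows
$$ H_1\times_MG_1=\{(h,g)\mid q(\beta(h))=\beta(g)\}, $$
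where $(h,g)$ goes from $g^{-1}\alpha(h)$ to $\beta(h)$, and
$(h,g)(h',g')=(h(gh'),gg')$.

\subsection{Complete actions on manifolds}

Let $\fk$ be a Lie algebroid over $N$. By a {\em spanning set} we mean a set
$\Sigma\subset\Gamma\fk$ of sections with complete anchors, whose values span
every fiber of $\fk$. For instance, $\Gamma_c\fk$ is a spanning set.

\begin{dfn}
A $\fk$-space is a manifold $P$ with a map $\mu:P\to N$, its moment, and a
$C^\infty(N)$-linear homomorphism of Lie algebras $\Gamma\fk\to\fX(P)$,
$Z\mapsto Z_P$, such that $Z_P$ is $\mu$-related to $\rho(Z)$. It is free if
the induced bundle map $\mu^*\fk\to TP$ is injective. It is complete for a
spanning set $\Sigma$ if $Z_P$ is complete for all $Z\in\Sigma$.
\end{dfn}

In a free $\fk$-space the image of $\mu^*\fk$ is a foliation, whose leaves we
call the leaves of $P$.

\begin{exs}\rm\label{exs}
(i) The base $N$ is a $\fk$-space, complete for every $\Sigma$. It is free
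precisely when $\fk$ is a foliation.

(ii) If $P$ and $Q$ are $\fk$-spaces and one of the moments is a submersion,
then $P\times_NQ$ is a $\fk$-space. It is free if one factor is, and complete
for $\Sigma$ if both are.

(iii) Let $G$ be a Lie groupoid over $M$, and $\Phi:\fk\to\fg$ a morphism over
$\phi:N\to M$. On $P=P_\Phi=\{(y,g)\in N\times G_1\mid\phi(y)=\beta(g)\}$ put
$$ \mu(y,g)=y,\qquad (Z_P)_{(y,g)}=(\rho(Z_y),\Phi(Z_y)g). $$
If $\Phi\circ Z=\sum f_i\,(X_i\circ\phi)$, then $Z_P$ is the restriction of the
vector field $\rho(Z)+\sum f_iX_i^r$ on $N\times G_1$. Hence
$[Z_P,Z'_P]=[Z,Z']_P$ is just the bracket condition in the definition of a
morphism \cite{HM}. So $P_\Phi$ is a $\fk$-space, and its moment is a submersion.

It is complete for every $\Sigma$. Indeed, an integral curve of $Z_P$ stays in
one of the Hausdorff sets $N\times\alpha^{-1}(x)$, so its initial point
determines it. Let $c:\RR\to N$ be an integral curve of $\rho(Z)$. Each
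$t_0\in\RR$ lies in an open interval $J$ over which $c$ lifts to an integral
curve $(c(t),g(t))$. The right translates $(c(t),g(t)g')$ are integral curves
on the same interval, and they pass through all points over $c(t)$, for each
$t\in J$. Finitely many such $J$ cover any compact interval, so every lift of
$c$ extends to $\RR$.

Taking $\Phi=\mathrm{id}$, we see that $G_1$ is a free $\fg$-space with moment
$\beta$, complete for every spanning set.
\end{exs}

\section{Lie theory for complete actions}

\subsection{The group of flows}

Fix a Lie algebroid $\fk$ over $N$ and a spanning set $\Sigma$, to which
completeness will refer. Let $B$ be the free product of copies
$\{\exp(tZ)\mid t\in\RR\}$ of $\RR$, one for each $Z\in\Sigma$. This abstract
group acts on every complete $\fk$-space $P$, with $\exp(tZ)$ acting as the
flow of $Z_P$, and the moment is equivariant. Given $y\in N$, choose
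$Z_1,\dots,Z_n\in\Sigma$ which form a basis at $y$, and write
$$ e(t)=\exp(t_1Z_1)\cdots\exp(t_nZ_n),\qquad t\in\RR^n . $$

If $P$ is free and complete and $\mu(p)=y$, then $t\mapsto e(t)p$ is, near $0$,
a chart of the leaf through $p$. Hence the leaves are the orbits of $B$. They
are also Hausdorff. For if $p\neq p'$ have charts $e(t)p$ and $e'(t')p'$, then
$e'(t')^{-1}e(t)p\neq p'$ for all small $t,t'$, because points are closed.

\begin{lem}\label{fix}
Let $p$ be a point on a simply connected leaf $L$ of a free complete
$\fk$-space, and let $Q$ be a complete $\fk$-space whose moment is a
submersion. If $b\in B$ fixes $p$, then $b$ fixes every point of $Q$ over
$y=\mu(p)$.
\end{lem}

\Proof
Consider the free $\fk$-space $L\times_NQ$. Let $t\mapsto e(t)p$ be a chart from
a ball $O$ onto $U\subset L$. Then
$$ O\times Q_y\longrightarrow U\times_NQ,\qquad (t,z)\mapsto(e(t)p,e(t)z), $$
is a diffeomorphism, which takes each $O\times\{z\}$ onto an open subset of a
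leaf. The same holds at every point of $L$, so each leaf of $L\times_NQ$ covers
$L$, and hence projects bijectively onto $L$. The points $(p,z)$ and
$b(p,z)=(p,bz)$ lie on the same leaf. Thus $bz=z$.
\eop

\subsection{The groupoid of a free action}

Call a free complete $\fk$-space $K$, with moment $\beta$, {\em universal} if
its leaves are simply connected and are the fibers of a submersion
$\alpha:K\to N$, and if a common section $y\mapsto1_y$ of $\alpha$ and $\beta$
is given. Each point of $K$ then has the form $b1_y$ with $b\in B$, and
$\alpha(b1_y)=y$, $\beta(b1_y)=by$.

\begin{prop}\label{univ}
Let $K$ be a universal $\fk$-space, and $Q$ a complete $\fk$-space whose moment
$\mu$ is a submersion. The formula
\begin{equation}\label{prod}
(b1_y)\cdot z=bz\qquad(b\in B,\ z\in Q,\ \mu(z)=y)
\end{equation}
defines a smooth map $K\times_NQ\to Q$. For $Q=K$ it makes $K$ a source-simply
connected integral of $\fk$, and for general $Q$ it is an action of this groupoid.
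\end{prop}

\Proof
The map is well defined by Lemma \ref{fix}. Around a point $b1_{y_0}$ we can
parametrize $K$ by $(t,y)\mapsto be(t)1_y$, with $(t,y)$ near $(0,y_0)$. The map
then reads $(t,z)\mapsto be(t)z$, so it is smooth.

The moment $\beta$ is a submersion along its section, hence everywhere by
equivariance. So we may take $Q=K$, and (\ref{prod}) becomes
$$ (b'1_{by})\cdot(b1_y)=b'b1_y . $$
The axioms for a groupoid, and for an action on $Q$, now follow from those for
the group $B$. The inverse of $b1_y$ is $b^{-1}1_{by}$, which is smooth in the
parametrizations above. Right translations commute with $B$, so $Z_K$ is
right-invariant for $Z\in\Sigma$, and then for all $Z$, since $\Sigma$ spans
each fiber. As $K$ is free and its leaves are the $\alpha$-fibers,
$Z\mapsto Z_K$ identifies $\fk$ with the Lie algebroid of $K$.
\eop

\Rem
By Example \ref{exs} (iii), the arrows of any source-simply connected integral
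of $\fk$ form a universal $\fk$-space. Formula (\ref{prod}) returns the given
multiplication, because the flows of right-invariant vector fields commute with
right translations.
\medskip

We now use the following classical fact (\cite{Ph}, \cite[Section 5.2]{MM2}).
For a foliation $\cF$ of a manifold $P$, the leafwise homotopy classes, with
fixed ends, of paths in leaves form a manifold $\Mon(P,\cF)$. The initial point
is a submersion $\Mon(P,\cF)\to P$, with the constant paths as a smooth
section. The end point is a smooth map, which restricts on the fiber over $p$
to the universal covering of the leaf through $p$. The construction involves
only finite chains of foliation charts, and does not require $P$ to be Hausdorff.

\begin{prop}\label{crit}
If there is a free complete $\fk$-space $P$ whose moment $\mu$ has a section
$\sigma$, then $\fk$ has a source-simply connected integral.
\end{prop}

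\Proof
Let $\cF$ be the foliation of $P$, and let $\alpha:K\to N$ be the pull-back
along $\sigma$ of the initial point map of $\Mon(P,\cF)$. Let $1_y$ be the
constant path at $\sigma(y)$, let $\epsilon:K\to P$ be the end point, and put
$\beta=\mu\epsilon$. On each $\alpha$-fiber, $\epsilon$ is the universal
covering of a leaf. So $Z_P$ lifts to a unique vector field $Z_K$ tangent to
these fibers. The fibers are Hausdorff since the leaves are, and integral
curves lift along coverings, so $Z_K$ is complete for $Z\in\Sigma$. Thus $K$ is
universal, and Proposition \ref{univ} applies.
\eop

Lie's first two theorems for groupoids \cite{MX,MM} are special cases.

\begin{cor}\label{lie}
{\rm(i)} Every integrable Lie algebroid has a source-simply connected integral.

{\rm(ii)} If $G$ and $H$ are Lie groupoids and $H$ is source-simply connected,
each morphism $\Phi:\fh\to\fg$ is the derivative of a unique morphism $F:H\to G$.
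\end{cor}

\Proof
For (i), apply Proposition \ref{crit} to the arrows of any integral. For (ii),
let $H$ act on $P_\Phi$ by (\ref{prod}). Like the action of $B$, this action
commutes with right translations by $G$. It therefore has the form
$h\cdot(\alpha(h),g)=(\beta(h),F(h)g)$ for a morphism $F$. Differentiating at
$t=0$ along $h=\exp(tY)1_y$ shows that $F$ induces $\Phi$. If $F'$ also induces
$\Phi$, the map $h\mapsto(\beta(h),F'(h))$ relates $Y^r$ to $Y_{P_\Phi}$. It
then commutes with $B$, so $F'=F$.
\eop

\section{Derivations and invariant functions}

\subsection{Lifts of derivations}

Let $H$ be a source-simply connected Lie groupoid over $N$, with Lie algebroid
$\fh$. A {\em lift} of a derivation $(D,V)$ is a vector field $W$ on $H_1$ which
is $\beta$-related to $V$, coincides with $V$ on the units $N\subset H_1$, and
satisfies
$$ [W,Y^r]=(DY)^r\qquad(Y\in\Gamma\fh). $$
Sums and brackets of lifts are lifts of the sums and brackets of the
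derivations. Lifts always exist (\cite{MX1}, \cite[Theorem 4.5]{MM}), but the
following easy case is enough for us.

\begin{lem}\label{lift}
A derivation $(D,V)$ has at most one lift. If $V$ is complete, then it has a
complete lift, whose flow consists of automorphisms of $H$.
\end{lem}

\Proof
The difference of two lifts vanishes on the units, and it is invariant under
the flows of the $Y^r$, $Y\in\Gamma_c\fh$. So it vanishes at every point
$b1_y$, that is, everywhere.

Let $V$ have the flow $\varphi_t$. Solving linear differential equations along
$\varphi_t$ gives a one-parameter group of vector bundle automorphisms $\Phi_t$
of $\fh$ over $\varphi_t$, with
$\frac{d}{dt}\Phi_t^*Y=D\Phi_t^*Y=\Phi_t^*DY$. The derivation identities say
that $\Phi_{-t}^*[\Phi_t^*Y,\Phi_t^*Y']$ and $\varphi_{-t}^*\rho(\Phi_t^*Y)$
are constant in $t$, so each $\Phi_t$ is an automorphism of Lie algebroids.
Apply Corollary \ref{lie} (ii) to the morphism $\RR\times\fh\to\fh$,
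$(t,v)\mapsto\Phi_t(v)$, where $\RR$ carries the zero algebroid. We obtain a
smooth family of morphisms $F_t:H\to H$, which is a one-parameter group by
uniqueness. Differentiating $F_t^*Y^r=(\Phi_t^*Y)^r$ shows that its generator
is a lift.
\eop

\subsection{Cut-off functions}

Call $f\in C^\infty(N)$ {\em invariant} if $\rho(Y)f=0$ for all
$Y\in\Gamma\fh$. Then $f\alpha=f\beta$ on $H_1$. By the Leibniz rule, if $(D,V)$
is a derivation then so is $(fD,fV)$, and if $W$ lifts the former then
$(f\beta)W$ lifts the latter.

Suppose now that $\fg$ acts on $\fh$ along $q:N\to M$. A {\em cut-off function}
is an invariant function $f$ such that $fR(X)$ is complete for all $X\in\Gamma\fg$.

\begin{prop}\label{act}
Suppose that at each point of $N$ some cut-off function is non-zero. Then every
$(\nabla_X,R(X))$ has a lift $w(X)$, and
$$ q^*X+Y\longmapsto w(X)+Y^r $$
makes $H_1$ a $(\fg\ltimes\fh)$-space with moment $\beta$, complete for a
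suitable spanning set.
\end{prop}

\Proof
Let $f$ be a cut-off function. By Lemma \ref{lift}, $(f\nabla_X,fR(X))$ has a
complete lift $W$. Then $W/(f\beta)$ lifts $(\nabla_X,R(X))$ on the restriction
of $H$ to $\{f\neq0\}$. These open subgroupoids cover $H$, and they and their
intersections are source-simply connected. By uniqueness, the local lifts glue
to a lift $w(X)$, and $(f\beta)w(X)=W$.

Again by uniqueness, $w$ is $C^\infty(M)$-linear and preserves brackets. So the
stated map extends $C^\infty(N)$-linearly to $\Gamma(\fg\ltimes\fh)$. It
preserves the brackets (\ref{br}) since $[w(X),Y^r]=(\nabla_XY)^r$, and then all
brackets by the Leibniz rule. The sections $fq^*X$, with $f$ a cut-off function,
and the sections in $\Gamma_c\fh$ together form a spanning set, and they all act
by complete vector fields.
\eop

\section{Integration of semi-direct products}

\subsection{The main theorem}

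\begin{theo}\label{main}
Let $\fg$ and $\fh$ be integrable Lie algebroids over $M$ and $N$, and let
$\fg$ act on $\fh$ along $q:N\to M$. Then $\fg\ltimes\fh$ is integrable in each
of the following cases:
\begin{enumerate}
\item[{\rm(a)}] $\fh$ is a foliation;
\item[{\rm(b)}] $q$ is proper or, more generally, $R(X)$ is complete for all
$X\in\Gamma_c\fg$;
\item[{\rm(c)}] $\fh$ has a source-compact integral.
\end{enumerate}
\end{theo}

\Proof
Write $\fk=\fg\ltimes\fh$, and let $G$ integrate $\fg$. It suffices to find a
$\fk$-space $Q$, complete for some spanning set, on which $\fh$ acts freely and
whose moment has a section. Indeed, with $\pi:\fk\to\fg$ the projection,
$$ P=Q\times_NP_\pi=Q\times_MG_1 $$
is then complete by Examples \ref{exs}, and its moment has a section, since
$y\mapsto(y,1_{q(y)})$ is a section for $P_\pi$. It is also free: an element of
$\fk$ which acts as zero lies in $\fh$ because of the factor $G_1$, and then
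vanishes because of the factor $Q$. So Proposition \ref{crit} applies.

In case (a), take $Q=N$. In the other cases take $Q=H_1$, where $H$ is a
source-simply connected integral of $\fh$ (Corollary \ref{lie}). By Proposition
\ref{act}, all we need is a cut-off function $f$ which is non-zero at a given
point $y_0$.

In case (b), let $f=u\circ q$, where $u\in C_c^\infty(M)$ and $u(q(y_0))\neq0$.
Then $f$ is invariant, and $fR(X)=R(uX)$ is complete.

In case (c), let $H'$ be a source-compact integral. A metric on $\fh$ gives
right-invariant Riemannian metrics on the source fibers of $H'$. Choose
$u\in C_c^\infty(N)$ with $u\geq0$ and $u(y_0)>0$, and integrate over these fibers:
$$ f(y)=\int_{\alpha^{-1}(y)}u\circ\beta . $$
Then $f(y_0)>0$, and $f$ is smooth because $\alpha$ is a proper submersion. It
is invariant because right translations are isometries which preserve $\beta$.
It vanishes outside the compact set $\beta(\alpha^{-1}(\mathrm{supp}\,u))$, so
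every $fR(X)$ is complete.
\eop

In case (b), the space $P$ is itself an integral.

\begin{cor}\label{global}
In case {\rm(b)}, let $G$ and $H$ be source-simply connected integrals of $\fg$
and $\fh$. Then $G$ acts on $H$ along $q$, and $G\ltimes H$ integrates
$\fg\ltimes\fh$.
\end{cor}

\Proof
Through $R$ and $w$, the manifolds $N$ and $H_1$ are $\fg$-spaces, whose moments
$q$ and $q\beta$ are submersions. By Lemma \ref{lift} they are complete for
$\Gamma_c\fg$, and the group $B$ of this spanning set acts on $H$ by
automorphisms. Proposition \ref{univ} gives actions of $G$ on $N$ and $H_1$ in
which $b1_x$ acts as $b$ does. Hence $G$ acts on $H$.

On $P=H_1\times_MG_1$, the section $q^*X+Y$ acts as $(w(X)+Y^r,X^r)$. The vector
field $(Y^r,0)$ is right-invariant on $G\ltimes H$, by the formula for the
product. For $b\in B$ we have $(bg)h'=b(gh')$, so the map $(h,g)\mapsto(bh,bg)$
preserves the source, and
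$$ (bh,bg)(h',g')=\bigl(b(h(gh')),\,b(gg')\bigr). $$
Thus $(w(X),X^r)$ is right-invariant too. The action on $P$ is free, and the
source fibers have dimension $\mathrm{rank}\,\fg+\mathrm{rank}\,\fh$. So the
action identifies $\fg\ltimes\fh$ with the Lie algebroid of $G\ltimes H$.
\eop

\Rem
Case (a) is Theorem 5.1 of \cite{MM}, and case (c) contains its Theorem 5.7.
Corollary \ref{global} gives Corollary 5.4 of \cite{MM} and, for $\fh=0$, its
Theorem 5.3. The variants noted there, in which all $R(X)$ or all $w(X)$ are
complete, fall under (b). So does a split extension of $\fg$ by a bundle of Lie
algebras \cite[Corollary 5.5]{MM}: here $q$ is the identity, and every bundle of
Lie algebras is integrable by \cite{DL}.

\subsection{A non-integrable semi-direct product}

A closed $2$-form $\omega$ on a connected manifold $N$ defines a Lie algebroid
$\fk_\omega=TN\oplus\RR$, with the projection as anchor and with bracket
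$$ [(U,f),(U',f')]=\bigl([U,U'],\,U(f')-U'(f)+\omega(U,U')\bigr). $$
It is integrable if and only if the integrals of $\omega$ over maps $S^2\to N$
form a discrete subgroup of $\RR$ (see \cite{AM} and \cite[Example 4.3]{CF3}).
We use this fact only for the following example.

\begin{ex}\rm
Let $N$ be $\RR^3$ with the segments $[0,1]$ and $[2,3]$ of the $z$-axis
removed. Choose $\chi\in C^\infty(\RR)$ with support in $(0,1)\cup(2,3)$ and with
integrals $1$ and $\sqrt2$ over these two intervals. In cylindrical coordinates,
$\omega=\chi(z)\,dz\wedge d\theta$ is a smooth closed form on $N$. Its integrals
over spheres around the two segments are, up to sign, $2\pi$ and $2\pi\sqrt2$.
So $\fk_\omega$ is not integrable.

On the other hand, $\omega$ vanishes on the foliation $\cF=\ker dz$. Hence the
subalgebroid $\fh=\cF\oplus\RR$ is integrated by the product of $\Mon(N,\cF)$
with the group $\RR$. The bracket with $(\partial_z,0)$ preserves $\Gamma\fh$,
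and so defines an action of the Lie algebra $\RR$ on $\fh$, along the map from
$N$ to a point. Its semi-direct product is $\RR\ltimes\fh\cong\fk_\omega$.
\end{ex}

\begin{thebibliography}{99}
\small

\bibitem{AM}
R. Almeida, P. Molino, Suites d'Atiyah et feuilletages transversalement complets.
{\em C. R. Acad. Sci. Paris 300,} 1985, pp. 13--15.

\bibitem{A}
D. \'Alvarez, Complete Lie algebroid actions and the integrability of Lie
algebroids. {\em arXiv:} 2011.11823.

\bibitem{B}
O. Brahic, Extensions of Lie brackets. {\em arXiv:} 0810.1462.

\bibitem{CF}
M. Crainic, R. L. Fernandes, Integrability of Lie brackets.
{\em Ann. of Math. 157,} 2003, pp. 575--620.

\bibitem{CF2}
M. Crainic, R. L. Fernandes, Integrability of Poisson brackets.
{\em J. Differential Geom. 66,} 2004, pp. 71--137.

\bibitem{CF3}
M. Crainic, R. L. Fernandes, Lectures on integrability of Lie brackets.
{\em Geom. Topol. Monogr. 17,} 2011, pp. 1--107. Numbering as in
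{\em arXiv:} math/0611259.

\bibitem{D}
P. Dazord, Groupo\"{\i}de d'holonomie et g\'eom\'etrie globale.
{\em C. R. Acad. Sci. Paris 324,} 1997, pp. 77--80.

\bibitem{DL}
A. Douady, M. Lazard, Espaces fibr\'es en alg\`ebres de Lie et en groupes.
{\em Invent. Math. 1,} 1966, pp. 133--151.

\bibitem{HM}
P. J. Higgins, K. C. H. Mackenzie, Algebraic constructions in the category of
Lie algebroids. {\em J. Algebra 129,} 1990, pp. 194--230.

\bibitem{MX1}
K. C. H. Mackenzie, P. Xu, Classical lifting processes and multiplicative vector
fields. {\em Quart. J. Math. Oxford 49,} 1998, pp. 59--85.

\bibitem{MX}
K. C. H. Mackenzie, P. Xu, Integration of Lie bialgebroids.
{\em Topology 39,} 2000, pp. 445--467.

\bibitem{MM}
I. Moerdijk, J. Mr\v{c}un, On integrability of infinitesimal actions.
{\em Amer. J. Math. 124,} 2002, pp. 567--593. Numbering as in
{\em arXiv:} math/0006042.

\bibitem{MM2}
I. Moerdijk, J. Mr\v{c}un, {\em Introduction to Foliations and Lie Groupoids.}
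Cambridge University Press, 2003.

\bibitem{N}
V. Nistor, Groupoids and the integration of Lie algebroids.
{\em arXiv:} math/0004084.

\bibitem{P}
R. Palais, {\em A Global Formulation of the Lie Theory of Transformation Groups.}
Mem. Amer. Math. Soc. 22, 1957.

\bibitem{Ph}
J. Phillips, The holonomic imperative and the homotopy groupoid of a foliated
manifold. {\em Rocky Mountain J. Math. 17,} 1987, pp. 151--165.

\bibitem{SW}
A. Schmeding, C. Wockel, (Re)constructing Lie groupoids from their bisections and
applications to prequantisation. {\em arXiv:} 1506.05415.

\end{thebibliography}

\end{document}
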